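\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{note}[equation]{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{{\boxtimes}}
\newcommand{\hbx}{\widehat{\boxtimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The $\sll$ current algebra on $M_{0,n}$]
{The Universal Central Extension\\ of the $\sll$ Current Algebra on $M_{0,n}$}
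\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n=\sll\ot\F[M_{0,n}]$, where $\F$ is a field of characteristic $0$ and
$M_{0,n}$ is the moduli space of $n\geq4$ distinct points on the projective
line. We give a finite presentation of the universal central extension
$\widehat L_n$ that is invariant under the symmetric group $S_n$. The case
$n=4$ is the theorem of Benkart and Terwilliger on the three-point loop
algebra. For $n\geq5$ the center of $\widehat L_n$ is infinite-dimensional, and
$L_n$ itself has no finite presentation. By specializing, we obtain a
presentation for the universal central extension of the $m$-point $\sll$ loop
algebra for every $m\geq3$. We also show that the tetrahedron relations on $n$
indices define a filtered deformation of the positive part of a Kac--Moody
algebra, and we determine its universal central extension.
\end{abstract}

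\maketitle

\section{Introduction}

We work over a field $\F$ of characteristic $0$. Fix an integer $n\geq4$ and
the $n$-element set $\I=\{0,1,\dots,n-2,\infty\}$. Put $t_0=0$ and $t_1=1$, and
let $t_2,\dots,t_{n-2}$ be indeterminates. The algebra
\[
\A_n=\F\bigl[t_2,\dots,t_{n-2},\ (t_j-t_i)^{-1}\ (0\leq i<j\leq n-2)\bigr]
\]
is the coordinate ring of the moduli space $M_{0,n}$. The associated
\emph{current algebra} is
\[
L_n=\sll\ot\A_n,\qquad [x\ot a,y\ot b]=[x,y]\ot ab.
\]
Thus $L_4=\sll\ot\F[t,t^{-1},(t-1)^{-1}]$ is the three-point loop algebra.

A \emph{central extension} of a Lie algebra $\mathcal L$ is a surjective
homomorphism $\pi:\mathcal K\to\mathcal L$ with central kernel. It is
\emph{universal} if it has exactly one homomorphism over $\mathcal L$ to each
central extension of $\mathcal L$. Every perfect Lie algebra has a universal
central extension, which is again perfect. A perfect central extension has at
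most one homomorphism over $\mathcal L$ to any given central extension. We write
$(\widehat L_n,\pi)$ for the universal central extension of $L_n$. Kassel
\cite{K} described such extensions by means of K\"ahler differentials, and
Bremner \cite{Br} made this explicit for multipoint loop algebras (see also
\cite{Sc}).

The question of presenting $\widehat L_n$ by generators and relations begins
with the following algebra, which for $n=4$ is the \emph{tetrahedron algebra} of
Hartwig and Terwilliger \cite{HT}.

\begin{definition}\label{def:box}
The Lie algebra $\bx_n$ has generators $x_{i,j}$ $(i,j\in\I,\ i\neq j)$ and the
relations below, in which different letters stand for different indices:
\begin{align}
x_{i,j}+x_{j,i}&=0,\label{eq:r1}\\
[x_{i,j},x_{j,k}]&=2x_{i,j}+2x_{j,k},\label{eq:r2}\\
[x_{i,j},[x_{i,j},[x_{i,j},x_{k,\ell}]]]&=4[x_{i,j},x_{k,\ell}].\label{eq:r3}
\end{align}
\end{definition}

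\begin{theorem}[{\cite[Thm.~11.5]{HT}}]\label{thm:ht}
There is an isomorphism $\bx_4\cong L_4$.
\end{theorem}

From this, Benkart and Terwilliger \cite{BT} derived a presentation of
$\widehat L_4$ with $A_4$-symmetry. Elduque \cite{E} shortened the proof of
Theorem \ref{thm:ht} and treated $\widehat L_4$ again in his study of the
$S_4$-action. We know of no corresponding result for $n\geq5$. Finite
presentations of related central extensions are available in rank at least two
\cite{Y,ZZ}. Rank one is more delicate: by \cite{Z}, the universal central
extension of $\sll(\F\langle x,y\rangle)$ is not finitely presented.

Theorem \ref{thm:ht} has no analogue for $n\geq5$, since $L_n$ is then not
finitely presented (Note \ref{note:inf}). Our aim is to show that the theorem of
\cite{BT} nevertheless extends to all $n$. We prove the following.
\begin{itemize}
\item The algebra $\widehat L_n$ has a finite $S_n$-invariant presentation. It
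consists of the relations \eqref{eq:r1}--\eqref{eq:r3} with central corrections,
and one further family, which involves the Casimir operators of the triangles
$x_{i,j},x_{j,k},x_{k,i}$ and is empty when $n=4$. This is our main result,
Theorem \ref{thm:main}.
\item For each $m\geq3$, the universal central extension of the $m$-point $\sll$
loop algebra has a similar presentation, with linear relations in place of the
Casimir relations (Theorem \ref{thm:multi}).
\item The universal central extension $\hbx_n$ of $\bx_n$ has kernel of
dimension $n(n-3)/2$ (Theorem \ref{thm:ucebox} and Corollary \ref{cor:dim}). The
associated graded algebra of $\bx_n$ is the positive part of a Kac--Moody
algebra (Theorem \ref{thm:pbw}). It follows that the Casimir relations cannot be
dropped when $n\geq5$.
\end{itemize}

The plan follows that of \cite{BT}. We construct a commutative diagram
\begin{equation}\label{eq:cd}
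\begin{CD}
\hbx_n @>\pi>> \bx_n\\
@V{\widehat\sigma}VV @VV{\sigma}V\\
\widehat L_n @>\pi>> L_n
\end{CD}
\end{equation}
and use the universality of $\widehat L_n$. The new difficulty is that $\sigma$
is not injective. We control its kernel with a recognition theorem for $\sll$
current algebras, proved in Section \ref{sec:rec}.

\section{The homomorphism $\sigma:\bx_n\to L_n$}

Let $e,h,f$ be the standard basis of $\sll$. The \emph{equitable basis}
\cite{ITW} is
\[
X=2e-h,\qquad Y=-2f-h,\qquad Z=h.
\]
It satisfies $[X,Y]=2X+2Y$ and the cyclic permutations of this equation. The
Casimir element
\begin{equation}\label{eq:cas}
h^2+2ef+2fe=-\tfrac12(XY+YX+YZ+ZY+ZX+XZ)
\end{equation}
acts as $d(d+2)$ on the irreducible module $V(d)$ of dimension $d+1$.

Let $\s\cong\sll$. An $\s$-module is \emph{integrable} if it is a sum of
finite-dimensional submodules. We call a vector in such a module
\emph{$\s$-adjoint} if it lies in a sum of copies of $V(2)$, or equivalently if
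the Casimir element multiplies it by $8$. The $\s$-adjoint vectors form a
submodule.

For distinct $i,j,k\in\I$, the span $\s_{ijk}$ of $x_{i,j},x_{j,k},x_{k,i}$ is a
homomorphic image of $\sll$. Let $\Lambda_{ijk}$ be the operator obtained from
the right side of \eqref{eq:cas} by substituting $\ad x_{i,j}$, $\ad x_{j,k}$,
$\ad x_{k,i}$ for $X,Y,Z$. Both $\s_{ijk}$ and $\Lambda_{ijk}$ act on every
quotient of $\bx_n$, and on every central extension of such a quotient.

We view $L_n$ as the traceless $2\times2$ matrices over $\A_n$. Define column
vectors $\xi_\infty=(1,0)^T$ and $\xi_i=(t_i,1)^T$ for $i\neq\infty$, and write
$\langle\xi,\eta\rangle=\det(\xi,\eta)$. For $i\neq j$ the element
$\langle\xi_i,\xi_j\rangle$ is a unit, so there is a unique $h_{i,j}\in L_n$ with
\[
h_{i,j}\,\xi_i=-\xi_i,\qquad h_{i,j}\,\xi_j=\xi_j .
\]
(For $n=4$, compare the evaluation modules in \cite{IT}.) For $i,j\neq\infty$,
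\begin{equation}\label{eq:hij}
h_{i,\infty}=h\ot1-2e\ot t_i,\qquad
h_{i,j}=\exp\bigl(\ad(e\ot t_i)\bigr)\bigl(h\ot1+2f\ot(t_j-t_i)^{-1}\bigr).
\end{equation}
In particular $h_{\infty,1}$, $h_{1,0}$, $h_{0,\infty}$ are the constant
matrices $X,Y,Z$.

\begin{proposition}\label{prop:sigma}
There is a surjective homomorphism $\sigma:\bx_n\to L_n$ with
$\sigma(x_{i,j})=h_{i,j}$.
\end{proposition}

\begin{proof}
Relation \eqref{eq:r1} is clear, and \eqref{eq:r3} holds because $h_{i,j}^2=1$.
Fix $j$. For $i\neq j$ we have
\begin{equation}\label{eq:proj}
h_{i,j}=2\xi_j\varphi_i-1,\qquad\text{where}\quad
\varphi_i=\langle\xi_i,\,\cdot\,\rangle/\langle\xi_i,\xi_j\rangle .
\end{equation}
Since $\varphi_i(\xi_j)=1$, we get $[h_{i,j},h_{k,j}]=2h_{k,j}-2h_{i,j}$, which
is \eqref{eq:r2}. The image of $\sigma$ contains $\sll\ot1$, so it equals
$\sll\ot\A'$ for a subalgebra $\A'$ of $\A_n$. By \eqref{eq:hij}, $\A'$ contains
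every $t_i$ and every $(t_j-t_i)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:int}
Any central extension $\mathcal K$ of a quotient of $\bx_n$ is an integrable
$\s_{ijk}$-module.
\end{lemma}

\begin{proof}
By \eqref{eq:r1}--\eqref{eq:r3}, each generator lies in a finite-dimensional
subspace stable under $\ad x_{i,j}$. Hence this derivation is locally finite on
$\bx_n$. The same holds for $x_{j,k}$ and $x_{k,i}$, so $\bx_n$ is integrable by
the Poincar\'e--Birkhoff--Witt theorem. Any element of $\mathcal K$ therefore
lies in a finite-dimensional subspace $W$ whose image in the quotient of $\bx_n$
is a submodule. Then $W+\s_{ijk}W$ is a finite-dimensional submodule of
$\mathcal K$.
\end{proof}

\begin{lemma}\label{lem:four}
The operator $\Lambda_{ijk}$ acts as $8$ on $L_n$. If $S\subseteq\I$ has four
elements and contains $i,j,k$, then $\Lambda_{ijk}$ also acts as $8$ on the
subalgebra of $\bx_n$ generated by the $x_{p,q}$ with $p,q\in S$.
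\end{lemma}

\begin{proof}
Let $R$ be an $\F$-algebra that is an integral domain with fraction field $Q$. A
subalgebra $\s\cong\sll$ of $\sll\ot R$ spans $\sll\ot Q$ over $Q$, because
$\s\ot Q$ is simple. So every element of $\sll\ot R$ is $\s$-adjoint. This
applies to $L_n$ and, by Theorem \ref{thm:ht}, to $\bx_4$. The subalgebra in the
statement is a homomorphic image of $\bx_4$.
\end{proof}

\section{A central extension of $\bx_n$}

\begin{definition}\label{def:hat}
The Lie algebra $\hbx_n$ has generators $X_{i,j}$, $C_{i,j}$
$(i,j\in\I,\ i\neq j)$ and the following relations.
\begin{itemize}
\item[(i)] Each $C_{i,j}$ is central.
\item[(ii)] For $i\in\I$, $\ \sum_{j\neq i}C_{i,j}=0$.
\item[(iii)] For distinct $i,j$, $\ X_{i,j}+X_{j,i}=C_{i,j}$.
\item[(iv)] For distinct $i,j,k$, $\ [X_{i,j},X_{k,j}]=2X_{k,j}-2X_{i,j}$.
\item[(v)] For distinct $i,j,k,\ell$,
$\ [X_{i,j},[X_{i,j},[X_{i,j},X_{k,\ell}]]]=4[X_{i,j},X_{k,\ell}]$.
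\end{itemize}
\end{definition}

From now on, (i)--(v) refer to these relations. Setting every $C_{i,j}$ equal to
zero turns them into \eqref{eq:r1}--\eqref{eq:r3}. So $X_{i,j}\mapsto x_{i,j}$
defines a central extension $\pi:\hbx_n\to\bx_n$ whose kernel is spanned by the
$C_{i,j}$.

\begin{lemma}\label{lem:perfect}
The algebra $\hbx_n$ is perfect.
\end{lemma}

\begin{proof}
By (iv), the image of $X_{i,j}$ in the abelianization is an element $z_j$
independent of $i$. By (ii) and (iii), $(n-2)z_i+\sum_{j\in\I}z_j=0$ for all
$i$. The matrix of this system has eigenvalues $n-2$ and $2n-2$, so every $z_j$
is zero.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\mathcal K$ be a central extension, with kernel $\mathcal C$, of a quotient
of $\bx_n$. For preimages $X_{i,j}\in\mathcal K$ of the $x_{i,j}$, put
$C_{i,j}=X_{i,j}+X_{j,i}$.
\begin{itemize}
\item[\rm(a)] All choices of preimages satisfy {\rm(i), (iii), (v)}.
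\item[\rm(b)] Some choice satisfies {\rm(iv)}.
\item[\rm(c)] Replacing $X_{i,j}$ by $X_{i,j}+z_j$ with $z_j\in\mathcal C$
preserves {\rm(iv)}, and there is exactly one choice of the $z_j$ after which
{\rm(ii)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only (v) needs proof. Let $D=\ad X_{i,j}$. The element $(D^3-4D)X_{k,\ell}$
is central, so it lies in both the kernel and the image of $D$. It is zero
because $D$ is diagonalizable, by Lemma \ref{lem:int}.

(b) Fix $j$, choose $p\neq j$, and let $H$ be a preimage of $x_{p,j}$. For
$i\neq j$ put $U_i=\frac12[H,\tilde x_{i,j}]$, where $\tilde x_{i,j}$ is any
preimage of $x_{i,j}$. Then $X_{i,j}=H+U_i$ is also a preimage of $x_{i,j}$, and
so $[H,U_i]=2U_i$. The element $[U_i,U_k]$ is central by \eqref{eq:r2}, and
$\ad H$ multiplies it by $4$. Hence it vanishes, and (iv) follows.

(c) The first claim is clear. The replacement adds $(n-2)z_i+\sum_jz_j$ to the
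sum in (ii), and we saw above that this system is invertible.
\end{proof}

\begin{theorem}\label{thm:ucebox}
The central extension $(\hbx_n,\pi)$ of $\bx_n$ is universal.
\end{theorem}

\begin{proof}
It maps to every central extension by Lemma \ref{lem:lift}, and the map is
unique by Lemma \ref{lem:perfect}.
\end{proof}

\begin{note}\label{note:bt}
Suppose $n=4$, and rename $\infty$ as $3$. Here (ii) forces
$C_{i,j}=C_{k,\ell}$ for distinct $i,j,k,\ell$. As $(i,j,k,\ell)$ runs over the
even arrangements of $0,1,2,3$, the elements $X_{i,j}+C_{i,k}$ and
$C_{i,k}-C_{i,\ell}$ are the generators called $X_{i,j}$ and
$C_{\{i,j\}\{k,\ell\}}$ in \cite{BT}. This invertible linear substitution turns
(i)--(v) into the relations of that paper.
\end{note}

\section{A homomorphism $\widehat\sigma:\hbx_n\to\widehat L_n$}

Let $R$ be a commutative associative $\F$-algebra with $1$, and let $\Omega^1_R$
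be its module of K\"ahler differentials. By \cite{K}, the universal central
extension of $\sll\ot R$ is $(\sll\ot R)\oplus\Omega^1_R/dR$, where the second
summand is central and
\[
[x,y]=(xy-yx)+\tr(x\,dy)\qquad(x,y\in\sll\ot R).
\]
Take $R=\A_n$. For distinct $i,j\in\I$ define classes in $\Omega^1_R/dR$ by
\[
\omega_{i,j}=\frac{\langle\xi_i,d\xi_j\rangle}{\langle\xi_i,\xi_j\rangle},
\qquad
\lambda_{i,j}=\omega_{i,j}+\omega_{j,i}=d\log\langle\xi_i,\xi_j\rangle .
\]
Let the classes $z_i$ be the solution of
$(n-2)z_i+\sum_{j\in\I}z_j=2\sum_{j\neq i}\lambda_{i,j}$ $(i\in\I)$.

\begin{lemma}\label{lem:sighat}
There is a homomorphism $\widehat\sigma:\hbx_n\to\widehat L_n$ with
\[
\widehat\sigma(X_{i,j})=h_{i,j}-2\omega_{i,j}+z_j,\qquad
\widehat\sigma(C_{i,j})=-2\lambda_{i,j}+z_i+z_j .
\]
With this map the diagram \eqref{eq:cd} is commutative.
\end{lemma}

\begin{proof}
Relations (i), (iii), (v) hold by Lemma \ref{lem:lift}(a), and (ii) holds by the
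choice of the $z_i$. For (iv) we use \eqref{eq:proj}. Differentiating
$\varphi_k(\xi_j)=1$ gives $(d\varphi_k)(\xi_j)=-\varphi_k(d\xi_j)$, so
\[
\tr(h_{i,j}\,dh_{k,j})=4\tr\bigl(\xi_j\varphi_i\,d(\xi_j\varphi_k)\bigr)
=4\varphi_i(d\xi_j)-4\varphi_k(d\xi_j)=4\omega_{i,j}-4\omega_{k,j}.
\]
This is the central part of (iv). Commutativity is clear on the generators.
\end{proof}

\begin{corollary}\label{cor:dim}
The kernel of $\pi:\hbx_n\to\bx_n$ has dimension $n(n-3)/2$.
\end{corollary}

\begin{proof}
We have $C_{i,j}=C_{j,i}$, and the $n$ relations (ii) are independent. So the
dimension is at most $\binom n2-n=n(n-3)/2$. For $i,j\neq\infty$,
\[
\widehat\sigma\bigl(C_{i,j}-C_{i,\infty}-C_{j,\infty}
-C_{0,1}+C_{0,\infty}+C_{1,\infty}\bigr)=-2\,d\log(t_j-t_i).
\]
The $n(n-3)/2$ classes $d\log(t_j-t_i)$ with $i<j$ and $j\geq2$ are linearly
independent, because the derivative of a rational function of $t_j$ has residue
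zero at $t_i$.
\end{proof}

\begin{note}\label{note:inf}
For $n\geq5$ the forms $t_2^k\,dt_3$ $(k\geq1)$ have linearly independent
exterior derivatives. So $H_2(L_n)=\Omega^1_{\A_n}/d\A_n$ is
infinite-dimensional, and $L_n$ is not finitely presented.
\end{note}

\section{Recognizing an $\sll$ current algebra}\label{sec:rec}

In this section $G$ is a Lie algebra with zero center, $h$ is an element of $G$,
and $\Phi$ is a nonempty finite subset of $G$ with span $N$. We assume the
following.
\begin{itemize}
\item[(H1)] For each $v\in\Phi$ there is $v^*\in G$ such that $v,h,v^*$ is a
standard basis of a subalgebra $\s_v\cong\sll$. Each $\s_v$ acts integrably on
$G$, and together they generate $G$.
\item[(H2)] $[N,N]=0$, and the squares $v^2$ $(v\in\Phi)$ span the symmetric
square $S^2N$.
\item[(H3)] The element $[a,u^*]$ is $\s_v$-adjoint for all $a\in N$ and
$u,v\in\Phi$.
\end{itemize}
Fix $e\in\Phi$, put $f=e^*$, and identify $\s_e$ with $\sll$. Let $B$ be the
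polynomial algebra $S(N)/(e-1)$, and let $B_d$ be the image of $S^dN$ in $B$.
Thus $\F=B_0\subseteq N=B_1\subseteq B_2\subseteq\cdots$. Let $R$ be obtained
from $B$ by inverting the elements of $\Phi$. We will show that $G$ is a
quotient of $\sll\ot R$.

The operators $T_a$ and $\theta_v$ below are modeled on the multiplication and
quadratic operators of the Jordan algebra in Tits's construction \cite{T}. That
construction assumes that $\ad h$ has no eigenvalues besides $0,\pm2$. Here this
is part of what must be proved.

Weights refer to $\ad h$, and they are all even by (H1). Hence the automorphism
\[
w_v=\exp(\ad v)\exp(-\ad v^*)\exp(\ad v)
\]
is an involution. If $y$ is $\s_v$-adjoint, then $w_vy=-y$ when $y$ has weight
$0$, and $w_vy=\frac12[v,[v,y]]$ when $y$ has weight $-2$. Put $w=w_e$ and
$\theta_v=w_vw$, so that $\theta_vh=h$.

The map $\ad v$ is injective on the $(-2)$-weight space and commutes with the
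Casimir element of $\s_v$. So (H3) with $a=v$ shows that
\begin{equation}\label{eq:ustar}
u^*\text{ is $\s_v$-adjoint for all }u,v\in\Phi .
\end{equation}

\begin{lemma}\label{lem:rigid}
An element of weight $0$ that commutes with $N$ is zero. An automorphism of $G$
that fixes $h$ and each element of $N$ is the identity.
\end{lemma}

\begin{proof}
Call the element $y$ and the automorphism $\phi$. For $v\in\Phi$, both $[y,v^*]$
and $\phi(v^*)-v^*$ have weight $-2$ and commute with $v$, so they vanish. By
(H1), $y$ is central and $\phi=1$.
\end{proof}

Let $J$ be the space of elements of weight $2$ that commute with $e$. It
contains $N$. For $a\in J$ let $\iota_a:\sll\to G$ be the $\s_e$-module map with
$\iota_a(e)=a$, and put
\[
H_a=\iota_a(h),\qquad F_a=\iota_a(f),\qquad T_a=\tfrac12\ad H_a .
\]
Then $H_a=[a,f]=[e,F_a]$, $\ F_a=-wa=-\frac12[H_a,f]$, and $T_ae=a$.

\begin{lemma}\label{lem:pair}
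Let $a,b\in J$.
\begin{itemize}
\item[\rm(a)] If $[a,b]=0$, then $T_ab=T_ba$.
\item[\rm(b)] If $[a,F_b]$ is $\s_e$-adjoint, then $[a,b]=0$.
\item[\rm(c)] If $[H_a,H_b]=0$, then $c=T_ab$ lies in $J$, and
$[\iota_a(x),\iota_b(y)]=\iota_c([x,y])$ for all $x,y\in\sll$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the Jacobi identity for $a,b,f$. For (b), note that $(\ad e)^2$
kills adjoint vectors of weight $0$, while $(\ad e)^2[a,F_b]=-2[a,b]$. For (c),
consider the module map $x\ot y\mapsto[\iota_a(x),\iota_b(y)]$. It kills
$h\ot h$, which has a nonzero component in each summand of
$S^2\sll=V(4)\oplus V(0)$. So the map factors through the bracket
$\sll\ot\sll\to\sll$. Its value at $h\ot e$ identifies the induced map as
$\iota_c$.
\end{proof}

\begin{lemma}\label{lem:comm}
For $a,b\in N$ and $v\in\Phi$ we have $\theta_vH_a=H_a$, $\ \theta_ve=T_vv$, and
$[H_a,H_b]=0$.
\end{lemma}

\begin{proof}
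By (H3), both $w$ and $w_v$ negate $H_a=[a,e^*]$. By \eqref{eq:ustar},
$\theta_ve=-w_vf=-\frac12[v,[v,f]]=T_vv$. The element $y=[H_a,H_b]$ commutes
with $e$ by Lemma \ref{lem:pair}(a). It is fixed by $\theta_v$, so it also
commutes with $T_vv$. The bilinear map $(c,c')\mapsto T_cc'$ on $N$ is
symmetric, so by (H2) the span of the $T_vv$ contains $T_ce=c$ for every
$c\in N$. Now $y=0$ by Lemma \ref{lem:rigid}.
\end{proof}

The operator $T_e$ is the identity in weight $2$. So $a\mapsto T_a$ makes this
weight space into a $B$-module. Put $E(m)=m\cdot e$ for $m\in B$. For $a\in N$
and $v\in\Phi$, Lemma \ref{lem:comm} gives
\begin{equation}\label{eq:E}
E(a)=a,\qquad T_aE(m)=E(am),\qquad \theta_vE(m)=E(v^2m).
\end{equation}
When $E(m)\in J$, we write $H_m,F_m,T_m$ for $H_{E(m)},F_{E(m)},T_{E(m)}$.

Let $P(d)$ be the assertion that $[E(B_i),E(B_j)]=0$ whenever $i+j\leq d$.
Suppose $P(d)$ holds. Applying the derivations $T_a$ $(a\in N)$ to it, we may
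move the factors of a monomial across the bracket one at a time, with a change
of sign. Thus
\begin{equation}\label{eq:move}
[E(m),E(m')]=(-1)^j[E(mm'),e]\qquad(m\in B_i,\ m'\in B_j,\ i+j=d+1).
\end{equation}
So $P(d+1)$ follows once $[E(B_{d+1}),e]=0$.

\begin{lemma}\label{lem:P4}
The assertion $P(4)$ holds.
\end{lemma}

\begin{proof}
For odd $d$, the case $i=0$ of \eqref{eq:move} shows that $P(d)$ implies
$P(d+1)$. We have $P(1)$ by (H2), and hence $P(2)$. For $b\in N$ and $v\in\Phi$,
\[
[E(bv),v]=\tfrac12[[H_b,v],v]=0,
\]
because $H_b$ is $\s_v$-adjoint. So $[E(bv^2),e]=0$ by \eqref{eq:move}. The
elements $bv^2$ span $B_3$. This proves $P(3)$, and $P(4)$ follows.
\end{proof}

\begin{lemma}\label{lem:Fm}
For $m\in B_2$ and $v\in\Phi$, the element $F_m$ is $\s_v$-adjoint.
\end{lemma}

\begin{proof}
We may take $m=u^2$ with $u\in\Phi$. By \eqref{eq:ustar}, $c=-wv^*$ lies in $J$,
and $F_c=v^*$. By (H3) and Lemma \ref{lem:pair}(b), $[u,c]=0$. Apply $T_u$ and
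use Lemma \ref{lem:pair}(a) to get
\[
[E(u^2),c]=-[u,T_uc]=-[u,T_cu]=\tfrac12[u,[u,H_c]].
\]
This is zero, since $H_c=[e,v^*]$ is $\s_u$-adjoint by (H3). Applying $w$ gives
$[F_m,v^*]=0$. A vector of weight $-2$ that commutes with $v^*$ is
$\s_v$-adjoint.
\end{proof}

\begin{lemma}\label{lem:quad}
For $m\in B_2$ and $m'\in B$ we have $T_mE(m')=E(mm')$.
\end{lemma}

\begin{proof}
Let $a,b\in N$ and $v\in\Phi$. By $P(4)$ and Lemma \ref{lem:pair}(a), we have
$T_mb=E(bm)$ and $T_{vm}v=E(v^2m)$. From $F_m=-\frac12[H_m,f]$ we obtain
\[
[v,F_m]=H_{vm}+\tfrac12[H_v,H_m].
\]
By \eqref{eq:E} and Lemma \ref{lem:Fm},
\[
E(v^2m)=\theta_vE(m)=-w_vF_m=\tfrac12[[v,F_m],v]=E(v^2m)+[T_v,T_m]v .
\]
So $[T_v,T_m]v=0$. The expression $[T_a,T_m]b=E(abm)-T_mE(ab)$ is symmetric in
$a$ and $b$, so it vanishes identically by (H2). Lemma \ref{lem:rigid} gives
$[H_a,H_m]=0$. Thus $T_m$ commutes with the action of $B$, and
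$T_mE(m')=m'\cdot T_me=E(mm')$.
\end{proof}

\begin{lemma}\label{lem:abelian}
The map $E$ extends to a linear map $E:R\to J$ such that $[E(R),E(R)]=0$ and
$\theta_vE(r)=E(v^2r)$ for all $r\in R$ and $v\in\Phi$.
\end{lemma}

\begin{proof}
Assume $P(d)$ with $d\geq2$, and let $m\in B_2$, $m'\in B_{d-1}$. By Lemma
\ref{lem:quad} and \eqref{eq:move},
\[
0=T_m[E(m'),e]=[E(mm'),e]+[E(m'),E(m)]=2[E(mm'),e].
\]
So $P(d+1)$ holds. By induction $E(B)$ is abelian.

By \eqref{eq:E} and Lemma \ref{lem:rigid}, the automorphisms $\theta_v$ commute
with each other. For a word $s=v_1\cdots v_k$ in $\Phi$, put
$\theta_s=\theta_{v_1}\cdots\theta_{v_k}$ and $E(m/s^2)=\theta_s^{-1}E(m)$. This
is well defined, since $m_1s_2^2=m_2s_1^2$ implies
$\theta_{s_2}E(m_1)=\theta_{s_1}E(m_2)$. The formula for $\theta_vE(r)$ follows.
Any two elements of $R$ have a common denominator $s^2$, so $E$ is linear and
$E(R)$ is abelian. In particular $E(R)\subseteq J$.
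\end{proof}

\begin{lemma}\label{lem:mult}
For $r,r'\in R$ we have $T_rE(r')=E(rr')$ and $[H_r,H_{r'}]=0$.
\end{lemma}

\begin{proof}
Call $r$ \emph{good} if $T_rE(m)=E(rm)$ for all $m\in B$. For good $r$, and for
$a\in N$ and $v\in\Phi$,
\[
[\theta_v^{-1}H_r,a]=\theta_v^{-1}[H_r,E(v^2a)]=2E(ra)=[H_r,a].
\]
So $\theta_v$ fixes $H_r$ by Lemma \ref{lem:rigid}. Applying the maps
$\theta_s^{-1}$, we conclude that $T_rE(r')=E(rr')$ for all good $r$ and all
$r'\in R$.

The elements of $B_2$ are good by Lemma \ref{lem:quad}. So for any $r\in R$ and
$m\in B_2$ we have $T_rE(m)=T_mE(r)=E(mr)$. Hence
\[
[T_a,T_r]b=T_aE(br)-T_rE(ab)=0\qquad(a,b\in N),
\]
and $[H_a,H_r]=0$ by Lemma \ref{lem:rigid}. Thus $T_r$ commutes with the action
of $B$, and every $r$ is good. This proves the first equation. It shows that
$[H_r,H_{r'}]$ commutes with $N$, which gives the second.
\end{proof}

\begin{theorem}\label{thm:rec}
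Under {\rm(H1)--(H3)} there is a surjective homomorphism $\sll\ot R\to G$ with
\[
h\ot1\mapsto h,\qquad e\ot a\mapsto a\quad(a\in N),\qquad
f\ot v^{-1}\mapsto v^*\quad(v\in\Phi).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:mult} and \ref{lem:pair}(c), the map
$x\ot r\mapsto\iota_{E(r)}(x)$ is a homomorphism. The image $y$ of $f\ot v^{-1}$
has weight $-2$ and satisfies $[v,y]=h$, so $y=v^*$. The map is surjective by
(H1).
\end{proof}

\section{A presentation of $\widehat L_n$}

\begin{proposition}\label{prop:factor}
Let $G$ be a quotient of $\bx_n$ with zero center. Suppose that
\begin{equation}\label{eq:casrel}
(\Lambda_{ijk}-8)[x_{i,p},x_{q,r}]=0
\end{equation}
holds in $G$ whenever $i,j,k$ are distinct, $p\neq i$, and $q\neq r$. Then there
is a homomorphism $\psi:L_n\to G$ with $\psi(h_{i,j})=x_{i,j}$ for all
$i\neq j$.
\end{proposition}

\begin{proof}
If one generator vanishes in $G$, then so does every $\s_{ijk}$ containing it,
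and therefore $G=0$. So we may assume that each $\s_{ijk}$ is a copy of $\sll$
in $G$. In the rest of the proof, letters denote indices other than $\infty$.

Put $h=x_{0,\infty}$ and $a_i=\frac12(h-x_{i,\infty})$. By \eqref{eq:r2},
$[h,a_i]=2a_i$ and $[a_i,a_j]=0$. Let $\Phi=\{a_j-a_i\mid i<j\}$. Since $a_0=0$,
condition (H2) holds.

For $i<j$, the isomorphism $\sll\to\s_{\infty ij}$ that sends $X,Y,Z$ to
$x_{\infty,j},x_{j,i},x_{i,\infty}$ sends $e,h,f$ to
\[
v=a_j-a_i,\qquad x_{i,\infty},\qquad
y_{i,j}=\tfrac12(x_{i,j}-x_{i,\infty}).
\]
In particular each $\ad a_i$ is locally nilpotent, by Lemma \ref{lem:int}. The
automorphism $g_i=\exp(\ad a_i)$ fixes $N$ pointwise and sends $h$ to
$x_{i,\infty}$. Put $v^*=g_i^{-1}y_{i,j}$. Then
$\s_v=g_i^{-1}\s_{\infty ij}$ acts integrably, and
\begin{equation}\label{eq:xij}
x_{i,\infty}=h-2a_i,\qquad x_{i,j}=g_i(h+2v^*).
\end{equation}
This proves (H1).

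For (H3), let $a\in N$, $u=a_r-a_q$, and $v=a_k-a_j$, with $q<r$ and $j<k$. Since
$a$ is a linear combination of the $x_{\infty,p}$, the element $[a,y_{q,r}]$ is
$\s_{\infty jk}$-adjoint by \eqref{eq:casrel}. Therefore
\[
g_j^{-1}[a,y_{q,r}]=\exp\bigl(\ad(a_q-a_j)\bigr)[a,u^*]
\]
is $\s_v$-adjoint. As $h\in\s_v$, its component of weight $0$ is also
$\s_v$-adjoint. That component is $[a,u^*]$.

Apply Theorem \ref{thm:rec} with $e=a_1$, and compose with the map
$L_n\to\sll\ot R$ induced by $t_i\mapsto a_i$. The result sends $h_{i,j}$ to
$x_{i,j}$ by \eqref{eq:hij} and \eqref{eq:xij}.
\end{proof}

The next two facts are standard.

\begin{lemma}\label{lem:std}
Let $\mathcal K$ be a perfect Lie algebra with center $Z(\mathcal K)$.
\begin{itemize}
\item[\rm(a)] The center of $\mathcal K/Z(\mathcal K)$ is zero.
\item[\rm(b)] Let $\pi:\widehat{\mathcal L}\to\mathcal L$ be a universal central
extension and $\phi:\mathcal K\to\widehat{\mathcal L}$ a homomorphism. If
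$\pi\phi$ is a central extension, then $\phi$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $[y,\mathcal K]$ is central, then $y$ commutes with
$[\mathcal K,\mathcal K]=\mathcal K$.

(b) Universality gives a homomorphism $\phi':\widehat{\mathcal L}\to\mathcal K$
over $\mathcal L$. Both $\phi\phi'$ and $\phi'\phi$ are endomorphisms over
$\mathcal L$ of perfect central extensions, so they are identity maps.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq4$, the algebra $\widehat L_n$ has a presentation with
generators $X_{i,j}$, $C_{i,j}$ $(i,j\in\I,\ i\neq j)$, relations
{\rm(i)--(v)} of Definition \ref{def:hat}, and the following relations.
\begin{itemize}
\item[\rm(vi)] Let $i,j,k$ be distinct, $p\neq i$, and $q\neq r$, and suppose
that $\{i,j,k,p,q,r\}$ has at least five elements. Then
\[
(\Lambda_{ijk}-8)[X_{i,p},X_{q,r}]\quad\text{is central}.
\]
\end{itemize}
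Here $\Lambda_{ijk}=-\frac12\sum_{a\neq b}D_aD_b$, where $D_1,D_2,D_3$ are
$\ad X_{i,j}$, $\ad X_{j,k}$, $\ad X_{k,i}$. The isomorphism is given by the
formulas of Lemma \ref{lem:sighat}. The presentation is finite and invariant
under all permutations of $\I$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the Lie algebra with this presentation. It is perfect by
Lemma \ref{lem:perfect}. By Lemma \ref{lem:four}, $\widehat\sigma$ sends the
elements in (vi) into the kernel of $\pi:\widehat L_n\to L_n$, which is central.
So $\widehat\sigma$ induces a homomorphism $\phi:\mathcal K\to\widehat L_n$. By
Proposition \ref{prop:sigma}, $\pi\phi$ is surjective.

The algebra $G=\mathcal K/Z(\mathcal K)$ is a quotient of $\bx_n$, and its
center is zero by Lemma \ref{lem:std}(a). It satisfies \eqref{eq:casrel}, by
(vi) if at least five indices occur and by Lemma \ref{lem:four} otherwise. Let
$\psi:L_n\to G$ be the map of Proposition \ref{prop:factor}. Then $\psi\pi\phi$
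agrees with the quotient map $\mathcal K\to G$ on the generators. So the kernel
of $\pi\phi$ is central, and $\phi$ is an isomorphism by Lemma
\ref{lem:std}(b).

The presentation is finite because an element is central as soon as it commutes
with the generators. The symmetry is evident.
\end{proof}

For $n=4$ there are no relations of type (vi), and by Note \ref{note:bt} we
recover the main theorem of \cite{BT}.

\section{The multipoint loop algebras}

Let $m\geq3$ and $n=m+1$. Write $\star$ for the index $n-2$, and put
$\I'=\I\setminus\{\star\}$. Choose distinct scalars
$\alpha_0=0,\alpha_1=1,\alpha_2,\dots,\alpha_{m-2}$ in $\F$. The
\emph{$m$-point loop algebra} is
\[
\mathcal M=\sll\ot\F[t,(t-\alpha_0)^{-1},\dots,(t-\alpha_{m-2})^{-1}].
\]
An affine change of variable always achieves the stated values of
$\alpha_0,\alpha_1$. The algebra $\mathcal M$ is the quotient of $L_n$ given by
$t_\star\mapsto t$ and $t_i\mapsto\alpha_i$ for $i\leq m-2$. For distinct
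$i,j\in\I'$, the image of $h_{i,j}$ is a constant matrix, which we write as
$a_{ij}X+b_{ij}Y+c_{ij}Z$.

\begin{theorem}\label{thm:multi}
The universal central extension $\widehat{\mathcal M}$ has a presentation with
generators $X_{i,j}$, $C_{i,j}$ $(i,j\in\I,\ i\neq j)$, relations
{\rm(i), (iii), (iv), (v)} of Definition \ref{def:hat}, and the linear relations
\begin{gather}
\sum_{j\in\I'}C_{\star,j}=0,\label{eq:lin1}\\
X_{i,j}=a_{ij}X_{\infty,1}+b_{ij}X_{1,0}+c_{ij}X_{0,\infty}
\qquad(i,j\in\I',\ i\neq j).\label{eq:lin2}
\end{gather}
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the Lie algebra with this presentation. By \eqref{eq:lin2},
$C_{i,j}=0$ for $i,j\in\I'$, so the $X_{i,j}$ with $i,j\in\I'$ span a
homomorphic image of $\sll$. In the notation of the proof of Lemma
\ref{lem:perfect}, this gives $z_j=0$ for $j\in\I'$. Then $z_\star=0$ by
\eqref{eq:lin1}, so $\mathcal K$ is perfect.

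Consider the images in $\widehat{\mathcal M}$ of the elements
$h_{i,j}-2\omega_{i,j}$. They satisfy (i), (iii), (iv), (v). They also satisfy
\eqref{eq:lin2}, because $\omega_{i,j}$ maps to zero for $j\neq\star$. Adding a
suitable central element to those with $j=\star$ gives \eqref{eq:lin1}. We
obtain a homomorphism $\phi:\mathcal K\to\widehat{\mathcal M}$ such that
$\pi\phi$ is surjective.

We claim that $G=\mathcal K/Z(\mathcal K)$ satisfies \eqref{eq:casrel}. In $G$,
all triangles with vertices in $\I'$ span the same subalgebra $\s$. By
\eqref{eq:r2}, a bracket of two generators lies in the sum of the spaces
\[
W_p=\s+\F x_{p,\star}+[\s,x_{p,\star}]\qquad(p\in\I').
\]
Given $i,j,k$ and $p$, choose a four-element set $S$ containing $p$ and $\star$.
If $\star\in\{i,j,k\}$, choose it to contain $i,j,k$ as well. The subalgebra
generated by the $x_{q,r}$ with $q,r\in S$ contains $W_p$, and $\s_{ijk}$ is
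spanned by a triangle with vertices in $S$. By Lemma \ref{lem:four}, the
elements of $W_p$ are $\s_{ijk}$-adjoint. This proves the claim.

Let $\psi:L_n\to G$ be the map of Proposition \ref{prop:factor}. By
\eqref{eq:hij} and the case $j=\infty$ of \eqref{eq:lin2}, it kills
$e\ot(t_i-\alpha_i)$ for $i\leq m-2$. These elements generate the kernel of
$L_n\to\mathcal M$ as an ideal, so $\psi$ factors through $\mathcal M$. As in
the proof of Theorem \ref{thm:main}, the kernel of $\pi\phi$ is central, and
Lemma \ref{lem:std}(b) applies.
\end{proof}

\section{The defining relations for $\bx_n$ revisited}

We now determine how large $\bx_n$ is. Let $\mathcal E$ be the set of
two-element subsets of $\I$, which we call \emph{edges}. Consider the symmetric
generalized Cartan matrix
\[
A_{\alpha\beta}=2\bigl(|\alpha\cap\beta|-1\bigr)
\qquad(\alpha,\beta\in\mathcal E),
\]
and let $\n$ be the positive part of its Kac--Moody algebra. We use two known
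results. First, $\n$ is presented by generators $e_\alpha$ and the Serre
relations $(\ad e_\alpha)^{1-A_{\alpha\beta}}e_\beta=0$ for $\alpha\neq\beta$
\cite[Thm.~9.11]{Ka}. Second, the weights of $H_k(\n)$ are $\rho-\tau\rho$,
where $\tau$ runs over the Weyl group elements of length $k$ \cite{GL}. In
particular, each weight of $H_3(\n)$ involves at most three simple roots.

Orient each edge $\alpha$, and let $x_\alpha$ be the corresponding generator of
$\bx_n$. Then \eqref{eq:r2} and \eqref{eq:r3} are the Serre relations modified
by terms of lower degree \emph{in the same two generators}. Following Cassidy
and Shelton \cite{CS}, we make these relations homogeneous by means of a central
variable $z$ of degree $1$. For $S\subseteq\mathcal E$, let $\mathcal D_S$ be
the graded associative $\F[z]$-algebra with generators $x_\alpha$
$(\alpha\in S)$ and the homogenized relations among them. Let $\mathfrak g_S$ be
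the Kac--Moody algebra of the submatrix of $A$ indexed by $S$, with positive
part $\n_S$. Then $\mathcal D_S/z\mathcal D_S=U(\n_S)$.

\begin{lemma}\label{lem:three}
If $|S|=3$, then $z$ is not a zero divisor in $\mathcal D_S$.
\end{lemma}

\begin{proof}
Grade $\mathfrak g_S$ by height. We will find elements
$y_\alpha\in\mathfrak g_S$ $(\alpha\in S)$ that satisfy \eqref{eq:r2} and
\eqref{eq:r3}, where $y_\alpha$ is a nonzero multiple of $e_\alpha$ plus terms
of height at most $0$. This suffices, for the following reason. Multiplying the
component of height $k$ by $z^{1-k}$ gives a graded homomorphism
$\mathcal D_S\to U(\mathfrak g_S)[z]$ that is injective modulo $z$. A nonzero
homogeneous element of least degree in its kernel would be $z$ times another
element of the kernel. So the map is injective, and the lemma follows.

We may choose the orientations freely. Below, $\delta$ is an element of the
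Cartan subalgebra with prescribed values on the simple roots. Suppose that
$\alpha,\beta$ are disjoint and $\alpha(\delta)=-\beta(\delta)=\pm2$. Then
$\delta+e_\alpha$ and $\delta+e_\beta$ satisfy \eqref{eq:r3}. Indeed,
$\ad(\delta+e_\alpha)$ preserves the span of $\delta,e_\alpha$ and the span of
the $(\ad e_\alpha)^ke_\beta$ $(0\leq k\leq2)$. On each it is triangular, with
distinct eigenvalues taken from $\{0,\pm2\}$.

There are five graphs with three edges and no isolated vertex.

\emph{Three disjoint edges.} Take $y_\alpha=e_\alpha+f_\alpha$, as for the
generalized Onsager algebras \cite{St}. Relation \eqref{eq:r3} holds because
$e_\beta$ and $f_\beta$ generate copies of $V(2)$ under the $\sll$ attached to
$\alpha\neq\beta$.

\emph{A star with three edges, or a star with two edges and a disjoint edge.}
Orient the star toward its center. Take $y_\alpha=\delta+e_\alpha$, where
$\alpha(\delta)=2$ on the star and $\alpha(\delta)=-2$ on the disjoint edge.

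\emph{A path $\alpha=(i,j)$, $\beta=(j,k)$, $\gamma=(k,\ell)$.} Let $X,Y,Z$ be
the equitable basis of the $\sll$ attached to $\beta$. Let
$\alpha(\delta)=2$, $\beta(\delta)=0$, $\gamma(\delta)=-2$, and take
\[
y_\alpha=\delta+e_\alpha+Z,\qquad y_\beta=-\delta+X,\qquad
y_\gamma=\delta+e_\gamma+Y .
\]
Here $X,Y,Z$ commute with $\delta,e_\alpha,e_\gamma$, and the relations hold for
each of the two parts.

\emph{A triangle.} Here $\mathfrak g_S=\sll\oplus\sll\oplus\sll$. Orient the
edges cyclically, and take $(X,Z,Y)$, $(Y,X,Z)$, $(Z,Y,X)$.
\end{proof}

\begin{lemma}\label{lem:regular}
The element $z$ is not a zero divisor in $\mathcal D=\mathcal D_{\mathcal E}$.
\end{lemma}

\begin{proof}
Let $V$ and $\mathcal R$ be the graded vector spaces with bases the generators
and the homogenized relators. Writing each relator as
$\sum_\alpha r_\alpha x_\alpha$ and sending it to
$\sum_\alpha r_\alpha\ot x_\alpha$ gives the usual exact sequence of left modules
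\begin{equation}\label{eq:res}
\mathcal D\ot\mathcal R\xrightarrow{\ \partial\ }\mathcal D\ot V
\xrightarrow{\ \partial\ }\mathcal D\longrightarrow\F[z]\longrightarrow0 .
\end{equation}
There are analogous exact sequences for each $\mathcal D_S$, with spaces
$V_S,\mathcal R_S$, and for $U=U(\n)$.

Let $W$ be the kernel of $U\ot\mathcal R\to U\ot V$. It is graded by the root
lattice, and dimension shifting gives an exact sequence
\[
H_3(\n)=\Tor_3^U(\F,\F)\longrightarrow\F\ot_UW\longrightarrow\mathcal R .
\]
So $W$ is generated by weight vectors whose weights involve at most three simple
roots. Each of them lies in $U(\n_S)\ot\mathcal R_S$ for some $S$ with $|S|=3$.
Lift such a generator to $q\in\mathcal D_S\ot\mathcal R_S$, and write
$\partial q=zp$. Then $z\,\partial p=0$, so $\partial p=0$ by Lemma
\ref{lem:three}. Hence $p=\partial q'$ for some $q'$, and $q-zq'$ is a lift
killed by $\partial$. It follows that every element of $W$ lifts to an element
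of $\mathcal D\ot\mathcal R$ killed by $\partial$.

Now assume that multiplication by $z$ is injective on $\mathcal D$ in degrees
less than $d$, and let $y$ of degree $d$ satisfy $zy=0$. All elements below are
homogeneous. By \eqref{eq:res}, $y=\partial p$ and $zp=\partial q$ for some $p$
and $q$. Modulo $z$ the element $q$ lies in $W$. So $q=q_0+zq'$ with
$\partial q_0=0$, and $z(p-\partial q')=0$. The coefficients of $p-\partial q'$
have degree $d-1$. Therefore $p=\partial q'$ and $y=0$.
\end{proof}

\begin{theorem}\label{thm:pbw}
Filter $\bx_n$ by the length of Lie monomials in the generators. Then
$e_\alpha\mapsto x_\alpha$ defines an isomorphism $\n\to\gr\bx_n$.
\end{theorem}

\begin{proof}
The Serre relations hold in $\gr\bx_n$, so the map exists and is surjective. It
is enough to show that $U(\n)\to\gr U(\bx_n)$ is injective. We have
$U(\bx_n)=\mathcal D/(z-1)\mathcal D$. Suppose that $y\in\mathcal D$ is
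homogeneous of degree $d$ and that its image has filtration degree less than
$d$. Then $y-zy'\in(z-1)\mathcal D$ for some $y'$ homogeneous of degree $d-1$.
By Lemma \ref{lem:regular}, $(z-1)\mathcal D$ contains no nonzero homogeneous
element. So $y\in z\mathcal D$, as required.
\end{proof}

\begin{corollary}\label{cor:needed}
For $n\geq5$ the kernel of $\sigma$ is not central. Hence the relations
{\rm(vi)} cannot be omitted from Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the cyclically oriented edges of a triangle
$i,j,k$, and let $\epsilon$ be an edge disjoint from it. By Lemma
\ref{lem:four}, $y=(\Lambda_{ijk}-8)x_\epsilon$ lies in the kernel of $\sigma$.
Write $D_\alpha=\ad e_\alpha$, and similarly for $\beta,\gamma$. The degree four
term of $[x_\alpha,y]$ is
\[
-D_\alpha(D_\alpha D_\beta+D_\beta D_\gamma+D_\gamma D_\alpha)e_\epsilon\in\n .
\]
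For the three commuting copies of $\sll$ attached to $\alpha,\beta,\gamma$, the
element $e_\epsilon$ is a lowest weight vector of $V(2)\ot V(2)\ot V(2)$. So the
displayed element is nonzero, and $[x_\alpha,y]\neq0$ by Theorem \ref{thm:pbw}.
\end{proof}

\section{Concluding remarks}

For $n=4$, the Dynkin diagram in Theorem \ref{thm:pbw} consists of three copies
of $A_1^{(1)}$. The theorem is then the graded form of the decomposition of
$\bx_4$ into three Onsager algebras found in \cite{HT}. For $n\geq5$ the diagram
is connected and of indefinite type. For $n=5$ it is the Petersen graph with
every edge doubled.

We do not claim that the relations (vi) are independent. Taking $p=q$ in (vi)
and using Lemma \ref{lem:four} shows that $(\Lambda_{ijk}-8)X_{q,r}$ is central
for distinct $i,j,k,q,r$. We do not know whether these special cases imply the
rest of (vi).

\begin{thebibliography}{ITW}

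\bibitem[BT]{BT} G.~Benkart and P.~Terwilliger, \emph{The universal central
extension of the three-point $\sll$ loop algebra}, Proc. Amer. Math. Soc.
\textbf{135} (2007), 1659--1668; arXiv:math/0512422.

\bibitem[Br]{Br} M.~Bremner, \emph{Generalized affine Kac--Moody Lie algebras
over localizations of the polynomial ring in one variable}, Canad. Math. Bull.
\textbf{37} (1994), 21--28.

\bibitem[CS]{CS} T.~Cassidy and B.~Shelton, \emph{PBW-deformation theory and
regular central extensions}, arXiv:math/0603375.

\bibitem[E]{E} A.~Elduque, \emph{The $S_4$-action on the tetrahedron algebra},
arXiv:math/0604218.

\bibitem[GL]{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the
Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[HT]{HT} B.~Hartwig and P.~Terwilliger, \emph{The tetrahedron algebra,
the Onsager algebra, and the $\sll$ loop algebra}, J. Algebra \textbf{308}
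(2007), 840--863; arXiv:math-ph/0511004.

\bibitem[IT]{IT} T.~Ito and P.~Terwilliger, \emph{Finite-dimensional irreducible
modules for the three-point $\sll$ loop algebra}, Comm. Algebra \textbf{36}
(2008); arXiv:0707.2313.

\bibitem[ITW]{ITW} T.~Ito, P.~Terwilliger, and C.-W.~Weng, \emph{The quantum
algebra $U_q(\sll)$ and its equitable presentation}, J. Algebra \textbf{298}
(2006), 284--301.

\bibitem[Ka]{Ka} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[K]{K} C.~Kassel, \emph{K\"ahler differentials and coverings of complex
simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra
\textbf{34} (1984), 265--275.

\bibitem[Sc]{Sc} M.~Schlichenmaier, \emph{$N$-point Virasoro algebras are
multipoint Krichever--Novikov-type algebras}, Comm. Algebra \textbf{45} (2017),
776--821.

\bibitem[St]{St} J.~V.~Stokman, \emph{Generalized Onsager algebras},
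arXiv:1810.07408.

\bibitem[T]{T} J.~Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec
les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962), 530--535.

\bibitem[Y]{Y} H.~Yamane, \emph{A finite number of defining relations and a UCE
theorem of the elliptic Lie algebras and superalgebras with rank $\geq2$},
arXiv:math/0408362.

\bibitem[ZZ]{ZZ} E.~Zelmanov and Z.~Zhang, \emph{Finite presentability of
universal central extensions of $\mathfrak{sl}_n$}, arXiv:2004.05292.

\bibitem[Z]{Z} Z.~Zhang, \emph{Finite presentability of universal central
extensions of $\mathfrak{sl}_n$, II}, arXiv:2004.05293.

\end{thebibliography}

\end{document}
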